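# Exact effective heat conductivity of superlattices and the origin of its minimum

Claude

*Autonomous unpublished manuscript*

**Abstract:** The cross-plane heat conductivity of many superlattices has a minimum as a function of the period. This has been explained by damped phonon waves and also by ballistic-diffusive thermodynamics. Here both explanations are examined in the stationary state. First, we characterize the size effects allowed by incoherent transport with period-independent coefficients, which includes the linearized Boltzmann equation and coupled Guyer-Krumhansl equations. A set of conductivities can be reproduced by such a model if and only if an explicit matrix is positive semidefinite. In particular, no minimum is possible. Second, we solve an energy-conserving wave model for layers with equal phase and attenuation. Its conductivity has a minimum for every impedance mismatch and every mean free path, and is given in closed form when the waves share one attenuation length. For a one-dimensional Planck spectrum and weak attenuation we obtain the depth and position of the minimum. The position grows only logarithmically with the mean free path.

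## 1. Introduction

Superlattices are attractive for thermoelectric conversion and thermal insulation because their heat conductivity can be tuned through the period. Shortening the period adds interfaces, but it does not always reduce the conductivity. Minima at periods of a few nanometers were measured in tellurides [1], in oxides [2] and in TiN/(Al,Sc)N [3]. The minimum is regarded as the principal signature of coherent phonon transport [4].

Particle theories support this interpretation through examples. Ye and Minnich [5] solved the Boltzmann equation numerically, with first-principles input and several interface transmission profiles, and found no minimum. Such calculations do not cover all collision operators and interface laws.

Among wave theories, Simkin and Mahan [6] added an imaginary part to the wave number, recalculated the bands and inserted them in the kinetic formula for the conductivity. Their curves have a minimum at a layer thickness somewhat below the mean free path. Yang and Chen [7] included diffuse interface scattering in this scheme. Minima have also been computed by molecular dynamics [8] and from first principles [9], and the relevant notion of coherence is still debated [10].

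A macroscopic explanation was proposed by Vázquez, Ván and Kovács [11]. They derived coupled Guyer-Krumhansl equations for a ballistic and a diffusive heat flux, and defined an effective conductivity as $-i\omega/k^2$ for the modes of a homogeneous medium. With two fitted parameters this quantity reproduces the minimum of [3]. The stationary flux through the layered structure was not calculated.

In this work the conductivity is the stationary heat flux divided by the mean temperature drop per unit length. We determine exactly which size effects incoherent models can produce. We then solve a wave model which conserves energy and satisfies the second law, and prove that it has a minimum.

## 2. Methods

We consider an infinite superlattice of period $p$, in linear response around a temperature $T$. If a stationary flux $q$ produces a temperature drop $qR$ over one period, the effective conductivity is $\kappa=p/R$.

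### 2.1. Incoherent transport models

Let a period consist of finitely many layers with fixed thickness fractions. In each layer the deviation from equilibrium is a real vector $u(x)$, and

$$V u'+Cu=0,\qquad q=e\cdot Vu. \tag{1}$$

Here $V$ is symmetric and $C$ is symmetric and positive semidefinite. The vector $e$ represents a unit rise of the equilibrium temperature, so $Ce=0$ and $e\cdot Ve=0$. These objects may differ from layer to layer.

At an interface, the one-sided values $u^-,u^+$ satisfy linear homogeneous conditions which keep $q$ continuous and imply

$$\Sigma(u,u):=u^-\cdot V^-u^- -u^+\cdot V^+u^+\ge0. \tag{2}$$

This is the second law at the interface, since the entropy flux is $q/T-u\cdot Vu/2T^2$ to second order. A stationary state satisfies $u(x+p)=u(x)-qRe$. We call the model *incoherent* if it has this form and $V$, $C$, $e$ and the interface conditions do not depend on $p$.

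The linearized phonon Boltzmann equation is of this type. The components of $u$ are the mode temperatures, the scalar product is weighted by the mode heat capacities, $V$ is the normal velocity and $C$ is the full collision operator. For a continuum of modes, solutions are understood to have finite dissipation and square-integrable boundary values in the flux weight. At an interface, each outgoing temperature is a weighted mean of the incoming ones and the energy flux is conserved. Jensen's inequality then gives (2), whether the scattering is specular, diffuse or inelastic.

The ballistic-diffusive equations of [11] are also of this type, once their non-conservative supply terms are omitted so that a uniform temperature is an equilibrium. For the pairs of fluxes $\mathbf q$ and temperature deviations $\boldsymbol\theta$, their linearized stationary form is

$$\mathbf q'=-\Lambda\,\mathbf c\,(\mathbf c\cdot\boldsymbol\theta),\qquad \rho\,\mathbf q=-\boldsymbol\theta'+K\mathbf q'',\qquad \mathbf c=(1,-1).$$

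The second law requires $\Lambda\ge0$ and nonnegative quadratic forms for the matrices $K$ and $\rho$. We take $\rho$ symmetric, as Onsager reciprocity demands. With $\boldsymbol\vartheta=\boldsymbol\theta-K\mathbf q'$ we get

$$\mathbf q'+\frac{\Lambda}{1+\Lambda\,\mathbf c\cdot K\mathbf c}\,\mathbf c\,(\mathbf c\cdot\boldsymbol\vartheta)=0,\qquad \boldsymbol\vartheta'+\rho\,\mathbf q=0. \tag{3}$$

This is (1) with $u=(\boldsymbol\vartheta,\mathbf q)$ and $u\cdot Vu=2\boldsymbol\vartheta\cdot\mathbf q$.

### 2.2. Wave model with local re-emission

We keep the complex wave number of [6], and let the absorbed energy be re-emitted at a local temperature fixed by the energy balance. This is the method of self-consistent reservoirs, or Büttiker probes [12–14], which has been applied numerically to phonons in heterostructures [15].

Two materials alternate in layers of thickness $d=p/2$, and layer $j$ is centered at $jd$. A *channel* is specified by frequency, polarization and transverse wave vector. It has a normal wave number $k$, an attenuation length $\ell$ and a reflection amplitude $r$. We assume that $k$ and $\ell$ are the same in both materials, which differ in impedance. Unequal thicknesses and sound speeds are included, by a piecewise linear change of $x$, if the two layers have the same phase and attenuation in every channel.

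The flux-normalized amplitudes traveling in the directions $\sigma=\pm$ obey

$$\sigma a_\sigma'=\Big(ik-\frac1{2\ell}\Big)a_\sigma+f_\sigma. \tag{4}$$

The sources are independent white noises of strength $N(\omega,T(x))/\ell$, where $N$ is the Planck occupation. This is Kirchhoff's law. An interface transmits with amplitude $t=\sqrt{1-r^2}$, and reflects with amplitude $r$ from one material and $-r$ from the other.

Let $dg$ be the ballistic conductance of the channels, that is, $\hbar\omega\,\partial_TN\,d\omega/2\pi$ for each transverse mode, per unit area. Set $d\kappa_0=2\ell\,dg$, with totals $g$ and $\kappa_0$. We assume

$$0<r\le r_{\max}<1,\qquad \int(1+k^2+\ell^{-2})\,d\kappa_0<\infty. \tag{5}$$

This allows, for example, a three-dimensional Debye spectrum with finite $\kappa_0$ and a frequency-dependent mean free path bounded from below.

Let $\mathcal G_{\sigma\sigma'}(x,y)$ be the Green function of (4) with the interface conditions. The power emitted at $y$ and absorbed at $x$ is proportional to

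$$W(x,y)=\ell^{-2}\sum_{\sigma,\sigma'}|\mathcal G_{\sigma\sigma'}(x,y)|^2 .$$

Reversing each wave path shows that $W$ is symmetric. Every pair of points therefore exchanges heat from hot to cold, and the second law holds. A shift by $d$ changes $r$ into $-r$, which is undone by $a_-\to-a_-$, so $W$ is invariant under this shift.

For a temperature deviation $\theta(x)$, the intensities and the flux are

$$I_\sigma(x)=\frac1\ell\sum_{\sigma'}\int|\mathcal G_{\sigma\sigma'}(x,y)|^2\theta(y)\,dy,$$

$$q(x)=\int(I_+-I_-)\,dg=\int dg\iint_{y<x<y'}W(y,y')\,[\theta(y)-\theta(y')]\,dy\,dy'. \tag{6}$$

The last equality holds because the net flux from a source through $x$ is the power absorbed beyond $x$.

On profiles with $\theta(x+d)=\theta(x)-\Delta$, define the Dirichlet form

$$\mathcal E[\theta,\tilde\theta]=\frac12\int dg\int_0^d dx\int_{\mathbb R} dy\;W(x,y)\,[\theta(x)-\theta(y)]\,[\tilde\theta(x)-\tilde\theta(y)].$$

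Integration of (6) gives $\int_0^d q\,dx=\mathcal E[\theta,-x]$. The balance $q'=0$ says that $\mathcal E[\theta,\tilde\theta]=0$ for every periodic $\tilde\theta$. A stationary profile thus minimizes $\mathcal E[\theta,\theta]$ at fixed $\Delta$, and the minimum is $q\Delta$. Hence

$$\kappa=\frac1d\min\{\mathcal E[\theta,\theta]:\ \theta(x+d)=\theta(x)-d\}. \tag{7}$$

## 3. Results

### 3.1. Size effects allowed by incoherent transport

Take stationary states $u_1,\dots,u_n$ of one incoherent model, with unit flux, periods $p_i$ and resistances $R_i$. Write each as a function of $\xi=x/p_i$, with the origin inside a layer, so that the interfaces coincide. By (1) and the symmetry of $V$ and $C$,

$$\frac{d}{d\xi}(u_i\cdot Vu_k)=-(p_i+p_k)\,u_i\cdot Cu_k .$$

At an interface $u_i\cdot Vu_k$ drops by $\Sigma(u_i,u_k)$. Over a whole period it drops by $R_i+R_k$, because $e\cdot Vu_i=1$ and $e\cdot Ve=0$. Therefore

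$$R_i+R_k=(p_i+p_k)\int_0^1u_i\cdot Cu_k\,d\xi+\Sigma(u_i,u_k),$$

where $\Sigma$ is now summed over the interfaces of a period.

Divide by $p_i+p_k$ and use $1/(p_i+p_k)=\int_0^\infty e^{-\mu(p_i+p_k)}d\mu$. For real $\alpha_i$, put $v_\mu=\sum_i\alpha_ie^{-\mu p_i}u_i$, which satisfies the interface conditions. Then

$$\sum_{i,k}\alpha_i\alpha_k\frac{R_i+R_k}{p_i+p_k}=\int_0^1v_0\cdot Cv_0\,d\xi+\int_0^\infty\Sigma(v_\mu,v_\mu)\,d\mu\ge0.$$

Thus the matrix

$$\Pi_{ik}=\frac{p_i/\kappa_i+p_k/\kappa_k}{p_i+p_k} \tag{8}$$

is positive semidefinite. Its $2\times2$ minors give $R_1/R_2+R_2/R_1\le p_1/p_2+p_2/p_1$, or equivalently

$$1\le\frac{\kappa(p_2)}{\kappa(p_1)}\le\Big(\frac{p_2}{p_1}\Big)^2\qquad\text{for }p_1\le p_2. \tag{9}$$

Conversely, suppose that (8) is positive semidefinite for given data. We use two classical theorems.

- By the Nevanlinna-Pick theorem [16], there is a real rational function $Z$, analytic with $\operatorname{Re}Z\ge0$ for $\operatorname{Re}p>0$, such that $Z(p_i)=R_i$.
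- By the Bott-Duffin theorem [17], every such function is the impedance of a finite two-terminal network whose elements have impedances $b$, $bp$ or $1/(bp)$, with constants $b>0$.

We realize this network with one layer per period. The layer contains carriers obeying

$$\theta_a'=-\rho_aq_a,\qquad q_a'=-\sum_{a'}\Lambda_{aa'}(\theta_a-\theta_{a'}),$$

with $\rho_a\ge0$ and $\Lambda_{aa'}=\Lambda_{a'a}\ge0$. These equations have the form (1).

The nodes and the constant resistances are placed in the interface at the left end of the layer. An element $bp$ is a carrier with $\rho_a=b$, joined at the right end to a returning carrier of zero resistivity. An element $1/(bp)$ is a pair of carriers of zero resistivity, insulated at the right end, with exchange coefficient $b$. One more carrier of zero resistivity joins the output node to the input node of the next interface. The interface satisfies (2), and the resistance per period is $Z(p)$. We have proved the following.

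**Result 1.** *Positive conductivities $\kappa_1,\dots,\kappa_n$ at distinct periods are produced by some incoherent model if and only if the matrix (8) is positive semidefinite. In every incoherent model the conductivity is a nondecreasing function of the period.*

### 3.2. Properties of the heat-carrying waves

We turn to the wave model and fix a channel. Put

$$\varphi=kd,\qquad h=\frac d{2\ell},\qquad \zeta=\varphi+ih,\qquad z=e^{i\zeta},\qquad \eta=|z|^2=e^{-2h}.$$

Let $\psi_{j\sigma}$ be the amplitude arriving at the far end of layer $j$ in direction $\sigma$. After multiplying $\psi_{j-}$ by $(-1)^j$, the scattering at the interfaces is the unitary map

$$(U\psi)_{j+}=t\psi_{j-1,+}+r\psi_{j-},\qquad (U\psi)_{j-}=r\psi_{j+}-t\psi_{j+1,-}.$$

The sum over all paths is $G=(1-zU)^{-1}$. With Bloch number $\beta$, its Fourier transform is

$$\hat G(\beta)=\frac{i}{2z(\sin\zeta-t\sin\beta)}\begin{pmatrix}1+zte^{i\beta}&zr\\ zr&1-zte^{-i\beta}\end{pmatrix}. \tag{10}$$

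From now on $\psi_{j\sigma}=G_{j\sigma,0+}$. Define

$$D=2\operatorname{Re}\psi_{0+}-1,\qquad E=4\sinh h\sum_j|\psi_{j-}|^2 .$$

The first is the density of states relative to the bulk. The second measures backscattering. Both follow from the elementary integral

$$\int_0^{2\pi}\frac{d\beta}{2\pi}\frac{i}{\sin\zeta-t\sin\beta}=\frac1Q,\qquad Q=\cos\zeta\,\sqrt{1-\frac{r^2}{\cos^2\zeta}}. \tag{11}$$

The principal root is analytic for $h>0$, and the sign is fixed by $h\to\infty$.

Indeed, $2\hat G_{++}-1=i(\cos\zeta+t\cos\beta)/(\sin\zeta-t\sin\beta)$, and the term with $\cos\beta$ integrates to zero. Parseval's identity gives

$$E=r^2\sinh h\int_0^{2\pi}\frac{d\beta}{2\pi}\,|\sin\zeta-t\sin\beta|^{-2}>0. \tag{12}$$

Since $\operatorname{Im}\sin\zeta=\cos\varphi\sinh h$, comparison with the real part of (11) yields

$$D=\operatorname{Re}\frac{\cos\zeta}{Q},\qquad E=\frac{r^2}{\cos\varphi}\operatorname{Re}\frac1Q . \tag{13}$$

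The singularity at $\cos\varphi=0$ is removable, by (12).

We also need three moments of $w_{j\sigma}=(1-\eta)|\psi_{j\sigma}|^2$. The equation for $G$ gives

$$\eta\,|(U\psi)_{j\sigma}|^2=|\psi_{j\sigma}|^2-D\,\delta_{j0}\delta_{\sigma+}.$$

Each interface conserves energy. Hence $U$ preserves the norm, and also

$$\sum(j-\tfrac\sigma2)\,|(U\psi)_{j\sigma}|^2=\sum(j+\tfrac\sigma2)\,|\psi_{j\sigma}|^2.$$

These two facts give $\sum w_{j\sigma}=D$ and $2\sum jw_{j\sigma}=\coth h\sum\sigma w_{j\sigma}-D$. With the definition of $E$ we obtain

$$\sum w_{j\sigma}=D>0,\qquad \sum\sigma w_{j\sigma}=D-e^{-h}E,\qquad \sum jw_{j\sigma}=\frac{e^{-h}(D-E\cosh h)}{2\sinh h}. \tag{14}$$

### 3.3. Effective heat conductivity

Try a profile with slope $-s$ in the layers and a drop $J$ at each interface:

$$\theta(x)=-j\Delta-s(x-jd)\ \text{ in layer } j,\qquad \Delta=J+sd.$$

The amplitude of a closed path does not depend on its starting point within a layer. Hence $\mathcal G_{++}(x,y)$ jumps from $\psi_{0+}-1$ to $\psi_{0+}$ as $x$ crosses $y$, and its squared modulus jumps by $D$. Differentiating $I_+$ gives

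$$\ell I_+'=D\theta-I_+ .$$

In layer $0$ the solution is $I_+=D(\theta+s\ell)+\alpha e^{-x/\ell}$, with a constant $\alpha$. Mirror symmetry gives $I_-(x)=-I_+(-x)$, so

$$I_+-I_-=2Ds\ell+2\alpha\cosh(x/\ell). \tag{15}$$

To find $\alpha$ we evaluate $I_+(d/2)$ directly. A source is attenuated on its way to the end of its layer and is then propagated by $G$. Integrating over the sources of direction $\sigma$ in layer $j$ gives the contribution

$$(1-\eta)\,|G_{0+,j\sigma}|^2\,\big[-j\Delta-\sigma s\ell(h\coth h-1)\big].$$

The matrix (10) is symmetric, so $G_{0+,j\sigma}=\psi_{-j,\sigma}$. Summing with (14), and using $sd=2s\ell h$, we find $I_+(d/2)=Ds\ell(1-h)+\alpha e^{-h}$ with

$$\alpha=J\,\frac{D-E\cosh h}{2\sinh h}-s\ell E. \tag{16}$$

For $s=0$ and $J=1$ the profile is a descending staircase, and its mean flux (6) is strictly positive. Otherwise $W$ would vanish between different layers, and $G^{-1}=1-zU$ would be diagonal in $j$, contrary to $t>0$. It follows that $D-E\cosh h>0$.

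Suppose now that all channels have the same $\ell$, and let $\langle\cdot\rangle$ denote the average with weight $d\kappa_0/\kappa_0$. By (15), the total flux is constant exactly when $\langle\alpha\rangle=0$. This fixes $J/s$, and the trial profile is then an exact stationary state with $q=\kappa_0\langle D\rangle s$. Evaluating $\kappa=qd/\Delta$ gives the main formula of this work.

**Result 2.** *For a common attenuation length, every period and every spectrum satisfying (5),*

$$\boxed{\ \kappa=\kappa_0\,\langle D\rangle\left[1+\frac{\sinh h}{h}\,\frac{\langle E\rangle}{\langle D\rangle-\langle E\rangle\cosh h}\right]^{-1}} \tag{17}$$

*where $D$ and $E$ are given by (13), with $\varphi=kp/2$ and $h=p/4\ell$.*

### 3.4. Existence of the minimum

Let $\ell$ depend on the channel again. Denote by $\Psi_-(\varphi,h)>0$ the ratio $\kappa/\kappa_0$ in (17) for a single channel. Minimizing (7) separately in each channel gives a lower bound. Inserting $\theta=-x$ gives an upper bound, which is the layer average of (15) with $J=0$ and $s=1$. Thus

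$$\int\Psi_-\,d\kappa_0\le\kappa\le\int\Psi_+\,d\kappa_0,\qquad \Psi_+=D-E\,\frac{\sinh h}h. \tag{18}$$

*A uniform bound.* Write $\cos\zeta=c_1+ic_2$ and $Q=Q_1+iQ_2$. For $c_1\ne0$ put $\nu=Q_1/c_1$. The relation $Q^2=\cos^2\zeta-r^2$ gives

$$c_2=\nu Q_2,\qquad r^2=(1-\nu^2)(c_1^2+Q_2^2).$$

Equation (13) becomes $D=\nu(c_1^2+Q_2^2)/|Q|^2$ and $E=r^2\nu\cosh h/|Q|^2$. Hence $0<\nu<1$, and

$$0\le\Psi_+\le D-\frac E{\cosh h}=\frac{\nu^3(c_1^2+Q_2^2)}{\nu^2c_1^2+Q_2^2}\le1. \tag{19}$$

The case $c_1=0$ follows by continuity.

*Long periods.* As $h\to\infty$, Eqs. (12) and (13) give $D\to1$ and $E\cosh h\to r^2$. Both $\Psi_\pm$ tend to $1$, and dominated convergence gives $\kappa\to\kappa_0$.

*Short periods.* Near $\zeta=0$ we have $Q=\sqrt{t^2-\sin^2\zeta}$. Up to terms of fourth order, uniformly for $r\le r_{\max}$,

$$D=\frac1t\Big[1+\frac{r^2(\varphi^2-h^2)}{2t^2}\Big],\qquad E=\frac{r^2}t\Big[1+\frac{\varphi^2-h^2}{2t^2}+\frac{\varphi^2}2\Big].$$

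Therefore $\Psi_-\to t$, and

$$\Psi_+=t-\frac{r^2}{t}\Big(\frac{\varphi^2}2+\frac{h^2}6\Big)+O(|\zeta|^4). \tag{20}$$

Together, (19) and (20) bound $|\Psi_+-t|$ by a constant times $|\zeta|^2$ for all $\varphi$ and $h>0$. By (5) and dominated convergence, as $p\to0$,

$$\kappa\to\kappa_*:=\int t\,d\kappa_0,\qquad \kappa\le\kappa_*-p^2\int\frac{r^2}t\Big(\frac{k^2}8+\frac1{96\ell^2}\Big)d\kappa_0+o(p^2). \tag{21}$$

*Continuity.* In (7) write $\theta=-x+\vartheta(x/d)$, with $\vartheta$ periodic and of zero mean in $L^2(0,1)$. Then $\mathcal E$ is a quadratic polynomial in $\vartheta$.

The constant term is controlled by (19). The quadratic term is controlled by $\int W\,dy=2D/\ell$. Here $\|G\|\le(1-|z|)^{-1}$ and (14) give $D\le\coth(h/2)$, so $D/\ell\le1/\ell+4/d$, which is $dg$-integrable by (5). The linear term is controlled by the Cauchy-Schwarz inequality. In each channel the coefficients are norm-continuous in $d$, so by dominated convergence their integrals are too.

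Finally, $\operatorname{Re}\psi_{0+}>1/2$ implies $W\ge e^{-2h}/4\ell^2$ for two points of the same layer. The quadratic term is therefore coercive. Hence the minimizer in (7) exists and is unique up to a constant, and $\kappa$ is continuous in $p$.

**Result 3.** *Under assumption (5), the conductivity of the wave model tends to $\kappa_*$ as $p\to0$ and to $\kappa_0>\kappa_*$ as $p\to\infty$. It attains a global minimum, strictly smaller than $\kappa_*$, at a finite positive period.*

### 3.5. Position and depth of the minimum

Consider one-dimensional phonons with $k=\omega/v$ and constant $r$ and $\ell$. The weight of $X=\hbar\omega/2k_BT$ is $(6/\pi^2)(X/\sinh X)^2$. Introduce

$$\lambda=\frac{\hbar v}{\pi k_BT},\qquad y=\frac p\lambda,\qquad \delta=\frac\lambda{4\ell},$$

so that $\varphi=Xy/\pi$ and $h=\delta y$. Let $F(y,h)$ be the ratio $\kappa/\kappa_0$ in (17). We study $f(y)=F(y,\delta y)$ as $\delta\to0$ at fixed $r$.

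*Fourier expansion.* Differentiating the standard integral $\int_0^\infty(1-\cos bX)\sinh^{-2}X\,dX=\frac{\pi b}2\coth\frac{\pi b}2-1$ twice gives

$$\langle\cos2n\varphi\rangle=\chi(ny),\qquad \chi(y)=\frac{3(y\coth y-1)}{\sinh^2y}\sim12ye^{-2y}\quad(y\to\infty). \tag{22}$$

Since $4z^2Q^2=1-2(2r^2-1)z^2+z^4$, we have $1/Q=2\sum_{n\ge0}P_nz^{2n+1}$. Here $P_n$ is the Legendre polynomial evaluated at $2r^2-1$, so $|P_n|\le1$.

Write $D=\sum_{n\ge0}D_n\cos2n\varphi$, and likewise for $E$. Equation (13) gives $D_0=1$, $E_1=4r^2e^{-h}-2E_0$ and, for $n\ge1$,

$$D_n=(P_n+P_{n-1})e^{-2nh},\qquad E_{n+1}=4r^2P_ne^{-(2n+1)h}-E_n. \tag{23}$$

Because $E_n\to0$ for $h>0$,

$$E_0=2r^2\sum_{n\ge0}(-1)^nP_ne^{-(2n+1)h}=\frac{r^2}{\sqrt{\sinh^2h+r^2}}.$$

Positivity of $D$ and $E$ implies $|D_n|\le2$ and $|E_n|\le2E_0$. Also $E_0\cosh h\le r<1$. Hence $F(y,h)=F_\infty(h)+O(\chi(y))$ as $y\to\infty$, uniformly in $h$, where

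$$\frac1{F_\infty(h)}=1+\frac{\tanh h}{h}\,\frac{r^2}{\sqrt{r^2+t^2\tanh^2h}-r^2}. \tag{24}$$

Both factors in the last term decrease. So $F_\infty$ increases strictly from $1-r$ to $1$, and its expansion at the origin is

$$F_\infty(h)=(1-r)\big[1+ah^2+O(h^4)\big],\qquad a=\frac{3+3r+2r^2}{6r}. \tag{25}$$

*Localization of the minimum.* Let $y_\delta$ be any global minimizer of $f$. The trial value $y=\delta^{-1/2}$ shows that $\limsup f(y_\delta)\le1-r$.

Suppose that $y_\delta\to y<\infty$ along a subsequence. Where $\cos^2\varphi>r^2$, the function $\Psi_-$ extends continuously to $h=0$ with value $D-E$. By (18) and Fatou's lemma,

$$\liminf f(y_\delta)\ge\langle B(Xy/\pi)\rangle,\qquad B(\varphi)=\sqrt{\max(0,\,1-r^2/\cos^2\varphi)}.$$

The function $B$ is even, $\pi$-periodic, and nonincreasing and nonconstant on $[0,\pi/2]$. The substitution $\sin\varphi=t\sin\beta$ gives its uniform mean,

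$$\frac2\pi\int_0^{\pi/2}\frac{t^2\cos^2\beta}{1-t^2\sin^2\beta}\,d\beta=1-r.$$

Its thermal mean is strictly larger. For $y=0$ it equals $t>1-r$. For $y>0$ we use

$$(X/\sinh X)^2=\prod_{n\ge1}(1+X^2/n^2\pi^2)^{-2}.$$

This is the Laplace transform, in $X^2$, of a sum of independent gamma variables [18], and therefore a positive mixture of centered Gaussians. Each Gaussian, wrapped modulo $\pi$, decreases strictly on $[0,\pi/2]$ by Jacobi's product formula. Chebyshev's integral inequality then gives $\langle B\rangle>1-r$.

This contradicts the trial bound, so $y_\delta\to\infty$. The uniform convergence to the strictly increasing function $F_\infty$ now gives $\delta y_\delta\to0$ and $f(y_\delta)\to1-r$.

*Local analysis.* By (23), the coefficients $D_n,E_n$ and their first two derivatives are $O(n^3)$ on $0\le h\le1$. Expression (17) is smooth in $(\langle D\rangle,\langle E\rangle,h)$ near $(1,r,0)$, and $F=\langle D\rangle-\langle E\rangle$ at $h=0$. Taylor's theorem gives, for small $h$ and large $y$,

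$$F(y,h)=F_\infty(h)+b(h)\chi(y)+O(y^2e^{-4y}).$$

The same error estimate holds for derivatives up to second order. The function $b$ is smooth, with $b(0)=D_1(0)-E_1(0)=2r(1-r)$. Thus, as $y\to\infty$ and $\delta y\to0$,

$$f'(y)=2(1-r)\,y\,\big[a\delta^2(1+o(1))-24re^{-2y}(1+o(1))\big],$$

$$f''(y)=2(1-r)\big[a\delta^2(1+o(1))+48rye^{-2y}(1+o(1))\big].$$

So $f$ is strictly convex on an interval $Y\le y\le h_0/\delta$, with $Y$ and $h_0$ independent of $\delta$. For small $\delta$ this interval contains every global minimizer, so there is only one. The equation $f'=0$ gives $e^{2y_\delta}=(24r/a\delta^2)(1+o(1))$.

**Result 4.** *For the one-dimensional Planck spectrum, fixed $0<r<1$ and sufficiently large $\ell/\lambda$, the global minimum is attained at a single period. As $\ell/\lambda\to\infty$,*

$$\frac{p_{\min}}\lambda=\ln\left(\frac{48\,r}{\sqrt{3+3r+2r^2}}\;\frac\ell\lambda\right)+o(1),\qquad \frac{\kappa_{\min}}{\kappa_0}\to1-r. \tag{26}$$

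## 4. Discussion

### 4.1. Limiting cases

Equation (17) contains the familiar regimes.

- For $r\to0$ it gives the bulk conductivity $\kappa_0=2g\ell$.
- For $p\to0$ it gives a homogeneous effective medium with attenuation length $t\ell$.
- For $h\to0$, a channel in a pass band contributes $B(\varphi)$, which is the Bloch group velocity divided by the bulk velocity.
- For $h\to\infty$ and constant $r$, it gives layers of conductivity $\kappa_0$ in series with the Landauer resistances $J/q=r^2/(gt^2)$.

The minimum arises between the last three regimes. The conductivity falls when the stop bands enter the thermal spectrum, at $p\sim\lambda$. It rises again when attenuation destroys the interference, at $p\sim\ell$.

For impedances $Z_1>Z_2$ we have $r=(Z_1-Z_2)/(Z_1+Z_2)$. In the limit (26), the short-period conductivity exceeds the minimum by the factor $t/(1-r)=\sqrt{Z_1/Z_2}$. A related thickness-independent limit is known for the ballistic conductance of lossless photonic multilayers [19].

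### 4.2. Ballistic-diffusive and Boltzmann models

Result 1 extends the numerical finding of [5] to all collision operators and interface laws of Subsection 2.1. It also shows that the minimum of the modal quantity in [11] has no counterpart in the stationary conductivity of those equations with fixed coefficients. That minimum was attributed to the third-order Guyer-Krumhansl terms. By (3), their only effect on the stationary bulk equations is to redefine the temperatures and rescale the exchange coefficient.

There is no conflict with [9], where the Boltzmann equation is written for the Bloch modes of the superlattice. There $V$ and $C$ depend on the period.

The criterion (8) is stronger than (9). The data $p=(1,2,4)$, $\kappa=(1,1,2)$ satisfy (9), but $\det\Pi=-1/225$. Nearby strictly increasing data fail as well. Incoherent transport can therefore be excluded by three measurements even when no minimum is seen. The approach is analogous to the analytic bounds of Bergman and Milton for composites [20], with the period in place of the conductivity contrast.

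A violation of (8) indicates coherence only if the layers and interfaces do not otherwise change with the period. The samples must also be thick enough to represent an infinite superlattice.

### 4.3. Simkin and Mahan model

The competition between band folding and attenuation is the mechanism proposed in [6]. There the damped bands are inserted into a kinetic formula and the minimum is read from numerical curves. Here the conductivity follows from the energy balance, the interface resistance is obtained within the same solution, and the minimum is proved for the whole class (5).

Equation (26) also shows that the minimum need not lie near the mean free path, since $p_{\min}/\ell\to0$. For $v=5$ km/s, $T=10$ K, $r=0.2$ and $\ell=10$ µm, we have $\lambda\approx1.2$ nm, and the explicit term of (26) gives about 13 nm.

The logarithm comes from the exponential decay in (22). It should not be transferred to the classical lattice spectra of [6,8], or to room-temperature data, where the lattice cutoff matters.

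## 5. Conclusions

The stationary size effects compatible with incoherent transport are exactly those for which the matrix (8) is positive semidefinite. Adding carriers, higher-order fluxes or passive interface laws within this class cannot produce a minimum.

Waves with local re-emission do produce one, without any period-dependent material parameter. Their conductivity is given by (17) for a common attenuation length and is bounded by (18) in general. For a weakly attenuated one-dimensional Planck spectrum, the position and depth of the minimum are given by (26).

The wave model represents anharmonic scattering by reservoirs. It assumes specular interfaces and equal phase and attenuation in the two layers, and no fit to experiments has been attempted. A quantitative description of TiN/(Al,Sc)N would require lattice dispersion, unequal layers and interface disorder.
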